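\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\def\Tr{\mathrm{Tr}}

\let\svthefootnote\thefootnote
\newcommand\blankfootnote[1]{%
	\let\thefootnote\relax\footnotetext{#1}%
	\let\thefootnote\svthefootnote%
}

\begin{document}
\title{Planar graphs are unions of two graphs\\ of bounded circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $H$ is planar unavoidable if some planar graph has a monochromatic copy of $H$ in each of its 2-edge-colorings. Axenovich, Schade, Thomassen and Ueckerdt proved that all paths and the cycle $C_4$ are planar unavoidable, and asked about the other even cycles.

In this paper, we prove that every planar graph has a 2-edge-coloring in which all monochromatic cycles have length at most 18. This answers their question for all but seven cycles, and implies that only finitely many 2-connected graphs are planar unavoidable. We also show that 18 cannot be replaced by 5, and that no such bound exists on any closed surface other than the sphere.
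\blankfootnote{AMS Subject Classification: 05C55, 05C10, 05C38}
\blankfootnote{Keywords: Planar graph, Planar unavoidable, Edge decomposition, Circumference}
\end{abstract}

\section{Introduction}

Given graphs $G$ and $H$, the notation $G\to H$ means that whenever the edges of $G$ are colored red and blue, one of the two color classes contains a copy of $H$. Following Axenovich, Schade, Thomassen and Ueckerdt \cite{ASTU19}, we call $H$ {\it planar unavoidable} if $G\to H$ for some planar graph $G$, and {\it planar avoidable} otherwise.

To show that a graph is planar avoidable, one needs a decomposition theorem that applies to all planar graphs. By the Four Color Theorem \cite{AH77,AHK77}, every planar graph is the union of two bipartite graphs, so odd cycles are planar avoidable. Kedlaya \cite{Ke96} and Ding, Oporowski, Sanders and Vertigan \cite{DOSV00} showed that every planar graph is the union of two graphs of tree-width at most two, and Gon\c{c}alves \cite{Go05} showed that both graphs can be taken to be outerplanar. None of these results excludes any even cycle. In the other direction, all paths and the cycle $C_4$ are planar unavoidable \cite{ASTU19}. The first open question in \cite{ASTU19} is whether other even cycles are planar unavoidable.

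The closest earlier result is due to Ma, Tang and Yu \cite{MTY19}. It concerns the iterated triangulations $\Tr(n)$, which arise from a triangle by $n$ rounds of inserting a vertex of degree three into every inner face. They found a 2-edge-coloring of $\Tr(n)$ whose monochromatic cycles all have length at most four. For general planar graphs, as far as we know, the question has not been decided for any even cycle other than $C_4$.

Our main result decides it for all but finitely many cycles.

\begin{theo}\label{main}
Every planar graph has a 2-edge-coloring in which every monochromatic cycle has length at most $18$.
\end{theo}

Thus two colors force arbitrarily long monochromatic paths in planar graphs, but only short monochromatic cycles. A planar unavoidable graph is outerplanar by \cite{Go05}, and 2-connected outerplanar graphs are Hamiltonian. So we obtain the following, where \cite{Go05} is needed only for the second sentence.

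\begin{coro}
The cycle $C_k$ is planar avoidable for every $k\ge 19$. Every 2-connected planar unavoidable graph has at most $18$ vertices.
\end{coro}

Theorem~\ref{main} is an edge analogue of a theorem of Thomassen \cite{Th95} (see also \cite{KRU24}), that the vertices of a planar graph can be 2-colored so that every monochromatic cycle is a triangle. Our second result shows that the bound of four for iterated triangulations does not extend to all planar graphs.

\begin{theo}\label{lower}
There is a planar graph in which every 2-edge-coloring has a monochromatic cycle of length at least $6$.
\end{theo}

Hence the best constant in Theorem~\ref{main} lies between 6 and 18. We do not determine it. Theorem~\ref{lower} does not prescribe the exact length of the cycle, and the question of \cite{ASTU19} remains open for $C_6,C_8,\ldots,C_{18}$.

Finally, Theorem~\ref{main} fails on every other surface, whatever the constant. The corresponding fact for vertex colorings is due to Knauer, Rambaud and Ueckerdt \cite{KRU24}.

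\begin{theo}\label{surface}
Let $\Sigma$ be a closed connected surface other than the sphere, and let $\ell$ be an integer. Then there is a graph embeddable in $\Sigma$ in which every 2-edge-coloring has a monochromatic cycle of length at least $\ell$.
\end{theo}

We prove Theorem~\ref{main} by induction on triangulations, requiring that the edges at each outer vertex have a single prescribed color. The coloring in \cite[Section 2]{MTY19} has this property inside every triangle, and the easy case of our induction is essentially the recursion used there. In the main case we contract a chordless path of neighbors of an outer vertex, color the smaller triangulation, and recolor certain regions along the path. Working along a chordless path and treating the leftover regions recursively is an idea that goes back to Whitney's work on Hamiltonian cycles \cite{Wh31}. Here the regions are chosen after the smaller graph has been colored. They come from the monochromatic blocks at the contracted vertex, and the induction hypothesis keeps their boundaries short.

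The rest of the paper is arranged as follows. In Section 2, we state the stronger theorem that is proved by induction. In Section 3, we color the regions just mentioned, and in Section 4 we finish the proof of Theorem~\ref{main}. Theorems~\ref{lower} and \ref{surface} are proved in Sections 5 and 6, respectively.

\section{Monochromatic blocks}

Graphs are finite and simple unless stated otherwise. A {\it near-triangulation} is a plane graph whose outer face is bounded by a cycle and whose inner faces are bounded by triangles. It is a {\it triangulation} if the outer cycle is a triangle. Vertices and edges of the outer cycle are {\it outer}, and all others are {\it inner}. The subgraph {\it bounded by} a cycle $C$ consists of $C$ and everything inside $C$.

A near-triangulation is {\it marked} if each outer vertex is declared red or blue. An outer edge is {\it mixed} if one of its ends is red and the other is blue. In Sections 2--4, a {\it coloring} of a marked near-triangulation leaves the mixed edges uncolored and makes every other edge red or blue, subject to the following rule:
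\begin{center}
{\it each colored edge at an outer vertex has the color of that vertex.}
\end{center}

Fix such a coloring. The {\it red graph} consists of the red edges and their ends, and the {\it blue graph} is defined likewise. A {\it segment} is a monochromatic path that joins two distinct outer vertices and contains no other outer vertex. A {\it block} is a block of the red graph or of the blue graph, so it is a single edge or is 2-connected. A block or a monochromatic cycle is {\it rooted} if it contains exactly one outer vertex, its {\it root}.

The {\it boundary} of a 2-connected block is the cycle bounding its outer face, and its {\it region} is the closed disc bounded by this cycle. A block that is a single edge is its own boundary and its own region. An outer vertex lies in the region of a block only if it belongs to that block. Two distinct blocks of the same color share at most one vertex, so their regions are nested or have at most one point in common.

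We call a block {\it tame} if it is a single edge or has the following three properties:
\begin{itemize}
\item its cycles have length at most 6;
\item its boundary has length at most 4;
\item no path of the other color in its region joins two vertices of its boundary.
\end{itemize}
Tameness depends only on the colored subgraph in the region of the block. A coloring is {\it good} if
\begin{itemize}
\item[(a)] every segment has length at most 2,
\item[(b)] every rooted block is tame, and
\item[(c)] every monochromatic cycle has length at most 18.
\end{itemize}

\begin{theo}\label{strong}
Every marked triangulation has a good coloring.
\end{theo}

Every planar graph is a subgraph of a triangulation, and no edge is mixed if all outer vertices are red. So Theorem~\ref{strong} implies Theorem~\ref{main}.

In a coloring of a marked triangulation, the colored outer edges form a single edge or a monochromatic triangle. We call the block containing them the {\it main block}.

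\begin{lem}\label{mainblock}
Consider a good coloring of a marked triangulation, with main block $B$. Then $B$ is the only block with two or more outer vertices, $B$ is the union of all segments, and every cycle in $B$ has at least two outer vertices. Every block containing an outer vertex is tame.
\end{lem}

\begin{proof}
A block with two outer vertices has the color of $B$ and shares these vertices with $B$, so it equals $B$. A segment joins two vertices of $B$ and has the color of $B$, so it lies in $B$. Conversely, every inner edge of $B$ lies on a cycle of $B$ through an outer edge, and hence on a segment.

By (a), every edge of $B$ therefore has an outer end. So a cycle in $B$ has at least two outer vertices and length at most 6. Unless $B$ is a single edge, its boundary is a triangle with at least two outer vertices, and these have no edges of the other color. Thus $B$ is tame. The other blocks containing an outer vertex are tame by (b).
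\end{proof}

In particular, if exactly two outer vertices $p,q$ have the color of $B$, then $B$ consists of the edge $pq$ and the paths $puq$, where $u$ ranges over the common inner neighbors of $p$ and $q$.

\section{Monochromatic cycles in pockets}

For $k\ge 2$, a {\it $k$-pocket} is a marked near-triangulation with outer cycle $xp_1\ldots p_kx$ in which $x$ is red, $p_1,\ldots,p_k$ are blue, and $x$ is adjacent to none of $p_2,\ldots,p_{k-1}$. Other chords of the outer cycle are allowed. Note that a 2-pocket is a marked triangulation.

Throughout this section we fix $n$ and {\it assume that Theorem~\ref{strong} holds for all triangulations with fewer than $n$ vertices}. All pockets in this section have fewer than $n$ vertices. Two outer vertices are {\it close} if they are adjacent or have a common inner neighbor.

\begin{lem}\label{close}
Let $D$ be a 3-pocket in which $p_1$ and $p_3$ are close. Then $D$ has a good coloring in which every block containing an outer vertex is tame.
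\end{lem}

\begin{proof}
First suppose $p_1p_3\in E(D)$. Take good colorings of the triangulations bounded by $xp_1p_3x$ and $p_1p_2p_3p_1$, with the marks of $D$. Each segment of $D$ lies in one of them, so (a) holds. A monochromatic cycle contained in neither passes through $p_1$ and $p_3$, and so is a union of at most three segments. Hence the blocks of $D$ are those of the two triangulations, except that the two main blocks merge. The merged block has no cycle of length more than 6. Its boundary is $p_1p_2p_3p_1$, or $p_1p_2p_3up_1$ for some inner vertex $u$. Since $p_1,p_2,p_3$ have no red edges, this block is tame. The conclusion follows.

Now suppose $p_1p_3\notin E(D)$. Choose a common inner neighbor $w$ of $p_1$ and $p_3$ such that the subgraph $D_1$ bounded by $xp_1wp_3x$ is minimal. Let $D_2$ be the subgraph bounded by $wp_1p_2p_3w$. For $i=1,2$, add an edge $p_1p_3$ in the outer face of $D_i$ so that $w$ becomes an inner vertex. This gives triangulations $G_1$ and $G_2$ with outer cycles $xp_1p_3x$ and $p_1p_2p_3p_1$. Take good colorings of them, with the marks of $D$. The edges $wp_1,wp_3$ are blue in both, so we obtain a coloring of $D$.

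By the choice of $w$ and Lemma~\ref{mainblock}, the main block of $G_1$ is the triangle $p_1wp_3p_1$. So every blue path in $D_1$ between two of $p_1,w,p_3$ is contained in the path $p_1wp_3$, which lies in $D_2$. The red graphs of $D_1$ and $D_2$ share at most the vertex $w$. Hence every monochromatic cycle of $D$ lies in $D_2$ or in $D_1-\{wp_1,wp_3\}$.

Let $B$ be the main block of $G_2$. Then $B-p_1p_3$ consists of the cycle $wp_1p_2p_3w$ and further vertices, each joined to at least two of $p_1,p_2,p_3$ and to nothing else. In particular it is 2-connected. So the blocks of $D$ are $B-p_1p_3$ and the non-main blocks of $G_1$ and $G_2$. The block $B-p_1p_3$ contains all segments of $D$, has no cycle of length more than 6, and has boundary $wp_1p_2p_3w$. Since $p_1,p_2,p_3$ have no red edges, it is tame. The regions of the other blocks, and their colorings, are the same in $D$ as in $G_1$ or $G_2$. Again the conclusion follows.
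\end{proof}

Other pockets will be reduced by contracting outer edges. Suppose that the vertices $p_1,\ldots,p_k$ of a $k$-pocket $D$ are partitioned into sets of consecutive vertices, called {\it groups}. A coloring of $D$ is {\it fair} if
\begin{itemize}
\item[(i)] every segment has length at most 6, and every segment with ends in different groups has length at most 2;
\item[(ii)] every rooted cycle has length at most 6, and every monochromatic cycle with no outer vertex has length at most 18;
\item[(iii)] every rooted block whose root is $x$, or forms a group by itself, is tame.
\end{itemize}
A good coloring of a 2-pocket is fair by Lemma~\ref{mainblock}, and the coloring in Lemma~\ref{close} is also fair.

Let $k\ge 3$, and let $p_i,p_{i+1}$ be in the same group. The triangles containing the outer edge $p_ip_{i+1}$ are nested. Let $p_ip_{i+1}tp_i$ be the outermost one, and let $T$ be the triangulation it bounds. By the definition of a pocket, $t\ne x$. Delete the interior of $T$, contract $p_ip_{i+1}$ to a blue vertex, and identify the two resulting parallel edges to $t$. By the choice of $t$, there are no other parallel edges. We obtain a $(k-1)$-pocket $D'$, which inherits its groups from $D$. We say that $D'$ is a {\it reduction} of $D$.

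\begin{lem}\label{lift}
If a reduction $D'$ of $D$ has a fair coloring, then so does $D$.
\end{lem}

\begin{proof}
In $T$, mark $p_i$ and $p_{i+1}$ blue. Mark $t$ blue if it is an outer vertex of $D$, and red otherwise. Take a good coloring of $T$ and use it on the inner edges of $T$. Color the three outer edges of $T$ blue, and color the remaining edges of $D$ as in $D'$. This is a coloring of $D$.

If $t$ is an inner vertex of $D$, then among the three outer vertices of $T$, the red inner edges of $T$ meet only $t$, and the blue ones meet only $p_i$ and $p_{i+1}$. Otherwise all three vertices are outer in $D$. Let $Q$ be a segment of $D$, or a monochromatic cycle with at most one outer vertex. In both cases, if $Q$ uses an inner edge of $T$, then $Q$ lies in $T$ and uses no mixed edge of $T$. It then satisfies the bound in (i) or (ii), by (a), (c) and Lemma~\ref{mainblock} applied to $T$.

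So suppose that $Q$ uses no inner edge of $T$. If $Q$ is a segment from $p_i$ to $p_{i+1}$, then it has length at most 2 or becomes a rooted cycle of the same length in $D'$. Its length is therefore at most 6. Otherwise $Q$ contains at most one of $p_i,p_{i+1}$. It then appears in $D'$ with the same length and with its outer vertices in the same groups. This proves (i) and (ii).

Let $B$ be a block as in (iii). Then $p_i,p_{i+1}\notin V(B)$. If $B$ uses an inner edge of $T$, then its root is $t$ and it is a rooted block of $T$, so it is tame. Otherwise the region of $B$ is not affected by the reduction. Every monochromatic cycle of $D'$ gives one in $D$, after inserting $p_ip_{i+1}$ if necessary. So $B$ is also a rooted block of $D'$, and it is tame by (iii) for $D'$.
\end{proof}

Now we can prove the main result of this section.

\begin{lem}\label{pocket}
Let $D$ be a $k$-pocket with $3\le k\le 5$. Then $D$ has a coloring in which every monochromatic cycle has length at most $18$, every block containing $x$ is tame and, if $k=3$, every block containing $p_3$ is tame.
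\end{lem}

\begin{proof}
Let $h=\lceil k/2\rceil$, $L=\{p_1,\ldots,p_{h-1}\}$ and $R=\{p_{h+1},\ldots,p_k\}$. Each of $L,R$ has one or two vertices. We will choose groups and find a fair coloring. The blocks containing $x$ are red, hence rooted, and so they will be tame by (iii). By (ii), the only cycles to be bounded are the blue cycles $C$ with at least two outer vertices. Such a cycle splits into segments.

\medskip
\noindent{\it Case} 1. Some vertex of $L$ is close to some vertex of $R$.

Take the groups $L,\{p_h\},R$. The hypothesis of this case is preserved by reductions. Indeed, if a common neighbor of a vertex of $L$ and a vertex of $R$ is deleted, then these two vertices lie on the outer triangle of $T$, so they are adjacent. After $k-3$ reductions we reach a 3-pocket to which Lemma~\ref{close} applies. By Lemma~\ref{lift}, $D$ has a fair coloring.

If $C$ has two segments, its length is at most 12. Otherwise it has at most five segments, and they join distinct pairs of vertices. At most two of these pairs lie within a group, so $C$ has length at most $2\cdot 6+3\cdot 2=18$. If $k=3$, we use the coloring from Lemma~\ref{close} itself, so the blocks containing $p_3$ are tame.

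\medskip
\noindent{\it Case} 2. No vertex of $L$ is close to a vertex of $R$.

Take the groups $L\cup\{p_h\}$ and $R$. After $k-2$ reductions we reach a 2-pocket, which has a good coloring. By Lemma~\ref{lift}, $D$ has a fair coloring. By (i), no segment joins $L$ to $R$. So the outer vertices of $C$ all lie in $L\cup\{p_h\}$ or all lie in $R\cup\{p_h\}$. Hence $C$ has at most three segments, and length at most 18.

Suppose $k=3$. The blocks rooted at $p_3$ are tame by (iii). A blue cycle through $p_3$ and another outer vertex consists of two segments between $p_2$ and $p_3$, each of length at most 2. So the only other block containing $p_3$ consists of the edge $p_2p_3$ and paths of length 2 between its ends. This block is a single edge or is bounded by a triangle containing $p_2p_3$, and it is tame.
\end{proof}

\section{Monochromatic cycles in triangulations}

In this section we prove Theorem~\ref{strong} by induction on the number $n$ of vertices. Let $G$ be a marked triangulation on $n$ vertices with outer cycle $xyzx$. The case $n=3$ is trivial, so let $n\ge 4$. By symmetry, we may assume that $x$ and $y$ are red. The vertex $z$ may have either color. All segments will be red, and once (a) is known, every monochromatic cycle with at least two outer vertices has length at most 6. We consider two cases.

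\medskip
\noindent{\it Case} 1. Some inner vertex $v$ is adjacent to all of $x,y,z$.

Mark $v$ blue, and take good colorings of the triangulations bounded by $xyvx$, $xzvx$ and $yzvy$, which we call pieces. Color $vx$ and $vy$ red, and give $vz$ the color of $z$. This is a coloring of $G$.

The red edges at $v$ all lead to outer vertices. So a segment through $v$ has length 2, and every other segment lies in one piece. Thus (a) holds. Likewise, a 2-connected red block with at most one outer vertex avoids $v$ and is a block of one piece. So (b) and (c) hold for the red graph.

If $z$ is red, the blue graphs of the pieces share at most the vertex $v$, and we are done. If $z$ is blue, the blue blocks of $G$ are those of the pieces, except that the two main blocks containing $vz$ merge. The merged block consists of $vz$ and paths of length 2 between $v$ and $z$, so its cycles have length at most 4. Its region contains no red edge at $v$ or $z$. If its boundary has two further vertices, then the edge $vz$ separates them within the region. So this block is tame, and the coloring is good.

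\medskip
\noindent{\it Case} 2. No inner vertex is adjacent to all of $x,y,z$.

The neighbors of $x$, in their order around $x$, form a path from $y$ to $z$ that avoids the edge $yz$. Let $ya_1\ldots a_mz$ be a shortest path from $y$ to $z$ in $G[N(x)]-yz$. Then $m\ge 2$, and $C:=ya_1\ldots a_mzy$ is an induced cycle. The part of $G$ outside $C$ is divided into the discs bounded by $xya_1x$, by $xa_ia_{i+1}x$ for $1\le i<m$, and by $xa_mzx$. Let $A$ be the path $a_1\ldots a_m$.

A {\it rung} is an edge on or inside $C$ with exactly one end on $A$. This end is its {\it foot}, and the other end is its {\it head}. Order the rungs as they are met along $A$ on the inner side of $C$, beginning with $a_1y$ and ending with $a_mz$. Since $C$ is induced, no other rung has head $y$ or $z$.

Delete everything outside $C$ and contract $A$ to a vertex $x'$. If a vertex is the head of several rungs, then the first and last of them now bound a disc. Any two such discs are nested or meet only in $x'$. Collapse each maximal one to an edge, by deleting its interior and identifying its two bounding edges. We obtain a triangulation $G'$ with outer cycle $x'yzx'$ and fewer than $n$ vertices. Each inner face of $G'$ comes from a face of $G$ with at most one vertex on $A$. Let $q_0=y,q_1,\ldots,q_r,q_{r+1}=z$ be the neighbors of $x'$ in order. Considering the face $x'q_iq_{i+1}$, we see the following.

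\begin{itemize}
\item[(1)] For $0\le i\le r$, the last rung with head $q_i$ and the first rung with head $q_{i+1}$ have the same foot.
\end{itemize}

In particular $r\ge 1$, as $a_1\ne a_m$. Mark $x'$ blue, keep the marks of $y$ and $z$, and take a good coloring of $G'$.

Among the blocks of $G'$ containing $x'$, let $B_1,\ldots,B_s$ be those with maximal regions, listed in order around $x'$ from $x'y$ to $x'z$. Their regions $R_1,\ldots,R_s$ meet pairwise only in $x'$, and together they contain all colored edges at $x'$. By Lemma~\ref{mainblock}, each $B_j$ is tame. So deleting $x'$ from the boundary of $B_j$ leaves a blue path $P_j$ with one, two or three vertices. Denote its ends by $u_j$ and $v_j$, so that $x'u_j$ and $x'v_j$ are the first and last edges at $x'$ in $R_j$.

If $z$ is blue, then $B_s$ is the main block of $G'$. It contains $q_r$, so by Lemma~\ref{mainblock} the path $P_s$ is a single edge $u_sz$. Apart from $z$ in this situation, all vertices of the paths $P_j$ lie strictly inside $C$, and so are not adjacent to $x$.

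Let $b_{j-1}$ be the foot of the first rung with head $u_j$, and let $b_j$ be the foot of the last rung with head $v_j$. By (1), these definitions are consistent, $b_0=a_1$ and $b_s=a_m$. The vertices $b_0,\ldots,b_s$ occur on $A$ in this order, possibly with repetitions. We define subgraphs $D_1,\ldots,D_s$ of $G$ as follows.

\begin{itemize}
\item If $z$ is blue and $j=s$, then $D_j$ is bounded by $xb_{s-1}u_szx$. We regard it as a 3-pocket with $p_3=z$.
\item Otherwise, if $b_{j-1}\ne b_j$, then $D_j$ is bounded by $xb_{j-1}P_jb_jx$. We regard it as a $k$-pocket with $k=|V(P_j)|+2\in\{3,4,5\}$.
\item In the remaining case $b_{j-1}=b_j$, and $D_j$ is the part of $G'$ in $R_j$, with $x'$ replaced by $b_j$. No disc was collapsed here, since all the rungs involved have foot $b_j$.
\end{itemize}

Let $T_y$ be the triangulation bounded by $xya_1x$. If $z$ is red, let $T_z$ be the triangulation bounded by $xa_mzx$; if $z$ is blue, let $T_z$ be empty. Let $G_0$ consist of the edges of $G'-x'$ that lie in none of the regions $R_j$, together with their ends. A pocket $D_j$ is made up of the part of $G'$ in $R_j$, the discs that were collapsed to edges of $R_j$, and the triangular discs outside $C$ between its two outer edges at $x$. Hence
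\[
G=G_0\cup T_y\cup D_1\cup\cdots\cup D_s\cup T_z,
\]
and only edges of the form $xb_j$ belong to more than one of these subgraphs.

We now color $G$. On $G_0$, and on each $D_j$ that is not a pocket, keep the coloring of $G'$. Each pocket $D_j$ avoids $y$, so it has fewer than $n$ vertices; color it by Lemma~\ref{pocket}. Take good colorings of $T_y$ and (if $z$ is red) $T_z$, with $a_1$ and $a_m$ marked blue. Finally, color red the edges $xb_j$ that are not yet colored, the edge $ya_1$ and, if $z$ is red, the edge $za_m$. We call these last edges {\it extra}. Every colored edge at $x$, $y$ or $z$ has the color of that vertex, so we have a coloring of $G$. We show by a sequence of claims that it is good.

\begin{itemize}
\item[(2)] Every blue block of $G$ lies in one of $G_0,T_y,D_1,\ldots,D_s,T_z$.
\end{itemize}

Let $U=V(P_1)\cup\cdots\cup V(P_s)$. Suppose that a blue path $Q$ in $G_0$ joins two vertices of $U$. We may choose $Q$ with no internal vertex in $U$. Let its ends lie on $P_i$ and $P_j$, where possibly $i=j$. Following the boundaries of $B_i$ and $B_j$ to $x'$, we extend $Q$ to a blue cycle in $G'$ that contains an edge of $B_i$. So $Q\subseteq B_i$, contrary to the definition of $G_0$.

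The blue edges of $G_0$ meet the other blue edges of $G$ only in $U$. Hence a blue cycle with an edge in $G_0$ lies in $G_0$. For $0\le j\le s$, the graphs $T_y\cup D_1\cup\cdots\cup D_j$ and $D_{j+1}\cup\cdots\cup D_s\cup T_z$ share no vertices other than $x$ and $b_j$. Since $x$ has no blue edges, every other blue cycle lies in one of $T_y,D_1,\ldots,D_s,T_z$. This proves (2). $\Box$

\medskip

Divide the red edges of $G$ into {\it classes}: one class for the edges colored red in each pocket, one for each of $T_y$ and $T_z$, one for the red edges kept from $G'$, and one for the extra edges.

\begin{itemize}
\item[(3)] Every segment of $G$, and every red block with at most one outer vertex, lies in a single class.
\end{itemize}

It suffices to show that red edges of different classes never meet at an inner vertex of $G$. The coloring of a pocket has no red edges at its outer vertices other than $x$. The colorings of $T_y$ and $T_z$ have no red edges at $a_1$ and $a_m$. So each of these classes meets the others only in $\{x,y,z\}$. Every extra edge joins an outer vertex of $G$ to a vertex of $A$. No red edge kept from $G'$ has an end on $A$, because $x'$ is blue. $\Box$

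\begin{itemize}
\item[(4)] The coloring of $G$ satisfies (a) and (c).
\end{itemize}

The class of a pocket meets no outer vertex of $G$ other than $x$, so it contains no segment. The extra edges form a forest, whose only segments are $xa_1y$ and possibly $xa_mz$. By (3), every other segment is a segment of $T_y$, $T_z$ or $G'$. This gives (a). By (2) and (3), a monochromatic cycle with at most one outer vertex appears in the coloring of a pocket, $T_y$, $T_z$ or $G'$. This gives (c). $\Box$

\begin{itemize}
\item[(5)] Every rooted block of $G$ is tame.
\end{itemize}

Let $B$ be a 2-connected rooted block, and apply (2) or (3). If $B$ comes from the coloring of $T_y$ or $T_z$, then it is a rooted block there, and so is tame. If it comes from the coloring of a pocket, then it is a block of that pocket containing $x$, or a block of the 3-pocket $D_s$ containing $p_3=z$. So it is tame by Lemma~\ref{pocket}.

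A subgraph $D_j$ that is not a pocket contains none of $x,y,z$. So we may assume that $B$ consists of red edges kept from $G'$, or of blue edges of $G_0$. Then $B\subseteq G'-x'$, and its root is $y$ or $z$. Let $B'$ be the block of $G'$ containing $B$, and let $R'$ be its region. As $B$ contains a cycle with at most one outer vertex, Lemma~\ref{mainblock} shows that $B'$ is not the main block. Hence $B'$ is rooted and tame, and $x'\notin R'$.

We claim that no edge lies in both $R'$ and some $R_j$. This is clear if $B_j$ is a single edge, since $x'\notin R'$. Otherwise the boundary of $B_j$ is a blue cycle through $x'$. If this cycle had an edge in $R'$, it would contain a path in $R'$ between two distinct vertices of the boundary of $B'$. For red $B'$ this contradicts tameness. For blue $B'$ it is impossible because $B'$ and $B_j$ share at most one vertex. So the claim can fail only if $R'\subseteq R_j$. But if $B'$ is red then its root is not in $R_j$, and if $B'$ is blue then it contains an edge of $G_0$. This proves the claim.

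Thus the whole colored subgraph of $G'$ in $R'$ lies in $G_0$, and the faces in $R'$ are faces of $G$. Hence $B=B'$, and $B$ is tame in $G$. $\Box$

\medskip

By (4) and (5), the coloring of $G$ is good. This completes the proof of Theorem~\ref{strong}, and hence of Theorem~\ref{main}. \qed

\section{Monochromatic cycles of length at least six}

In this section we prove Theorem~\ref{lower}. Here there are no marks, and all edges are colored red or blue. A {\it link} of a colored triangulation is a monochromatic path of length at least 2 that joins two outer vertices and avoids the third.

We first construct the graph. Take a 5-cycle $xutvyx$ and two further vertices $c,z$, each adjacent to all five. Draw this triangulation with outer cycle $xyzx$, and insert a vertex of degree three into each of the four faces at $t$. Call the result $W(x,y;z)$. Next, take a triangle $xyzx$ with an inner vertex $w$ adjacent to $x,y,z$, and fill its three inner faces with copies of $W(x,y;w)$, $W(y,z;w)$ and $W(z,x;w)$. Call the result $S$.

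Let $H$ be obtained from the square of the cycle $v_1\ldots v_{120}v_1$ by adding one vertex adjacent to all $v_i$ with $i$ odd, and one adjacent to all $v_i$ with $i$ even. Then $H$ is a triangulation of the sphere with $n=122$ vertices, 120 of which have degree 5. Any two vertices of $H$ have at most two common neighbors, and the two common neighbors of adjacent vertices are non-adjacent. So $H$ contains neither $K_{2,3}$ nor $K_4$. Let $G$ be the planar graph obtained by filling each of the $2n-4$ faces of $H$ with a copy of $S$.

Suppose for a contradiction that $G$ has a 2-edge-coloring in which every monochromatic cycle has length at most 5.

\begin{itemize}
\item[(1)] Every copy of $W(x,y;z)$ has a link that is not a red path of length 2 between $x$ and $y$. The same holds with blue in place of red.
\end{itemize}

Suppose that all links are red paths of length 2 between $x$ and $y$. Then $ux$ and $uz$ have different colors, and so do $vy$ and $vz$. The edges $cx,cy$ are not both blue, so by symmetry let $cx$ be red. Then $cv$ is blue, as otherwise $xcvy$ or $xcvz$ would be a link.

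Suppose that $cy$ is blue. Then $cu$ is red, as otherwise $ycux$ or $ycuz$ would be a link. The paths $xcuz$ and $ycvz$ show that $uz$ is blue and $vz$ is red, so $ux$ is red and $vy$ is blue. If $tz$ is red, then the paths $ztux$ and $ztcx$ force $tu$ and $tc$ to be blue, and $zutcy$ is a link. If $tz$ is blue, then the paths $ztvy$ and $ztcy$ force $tv$ and $tc$ to be red, and $zvtcx$ is a link. Both are contradictions.

So $cy$ is red, and by symmetry $cu$ is blue. If $ux$ were blue, then $xucvy$ or $xucvz$ would be a link. Hence $ux$ is red, and similarly $vy$ is red. Therefore $C:=cuzvc$ is a blue cycle. No red path inside $C$ joins two vertices of $C$, since the red edges $cx,cy,ux,vy$ would extend a minimal such path to a link of length at least 3.

We can thus write $C=pqrsp$ so that no red path inside $C$ joins $t$ to $p$, $q$ or $r$. Then $tp,tq,tr$ are blue, and the vertex inserted in the face $tpq$ has at least two blue edges. Each side of this face lies on one of the blue 5-cycles $ptqrsp$ and $pqtrsp$. So there is a blue 6-cycle, a contradiction. $\Box$

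\begin{itemize}
\item[(2)] Every copy of $S$ has a link of length at least 3, or has two links of length 2 that have different middle vertices and differ in color or in their pair of ends.
\end{itemize}

Suppose not. We may assume that $wx$ and $wy$ are red. By (1), $W(x,y;w)$ has a link $Q$ that is not a red path of length 2 between $x$ and $y$. If $Q$ joins $x$ and $y$, then $Q$ alone or the pair $Q,xwy$ satisfies (2). So by symmetry $Q$ joins $w$ and $x$. It is blue, as otherwise $Q+wy$ would be a link of length at least 3. For the same reason $wz$ is red. Now the same argument gives a blue link $Q'$ of $W(y,z;w)$ from $w$ to $y$ or $z$. Then $Q\cup Q'$ is a link of $S$ of length at least 4, a contradiction. $\Box$

\medskip

In each face of $H$, choose one or two links as in (2). For each color, form a weighted multigraph on $V(H)$ as follows. Each edge of $H$ of that color is an edge of weight 0. Each chosen link of that color gives an edge between its ends, of weight 1 if the link has length 2, and of weight 2 otherwise. The two multigraphs have total weight $2(2n-4)$. In each of them, every edge joins vertices that are adjacent in $H$, and any two vertices are joined by at most two edges of positive weight. As the chosen links are internally disjoint, we also have the following.

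\begin{itemize}
\item[(3)] In either multigraph, a cycle with $\ell\ge 2$ edges has weight at most $5-\ell$.
\end{itemize}

For a block of either multigraph (other than an isolated vertex) with $b$ vertices, $e$ edges of weight 0 and total weight $\omega$, define its {\it deficiency} to be $d=13(b-1)-6e-2\omega$. In each multigraph, the sum of $b-1$ over all blocks is at most $n-1$. So the sum of all deficiencies is at most
\[
26(n-1)-6(3n-6)-4(2n-4)=26.
\]

\begin{itemize}
\item[(4)] Every block has $d\ge 0$, and $d\ge b/4$ unless $b=e=3$.
\end{itemize}

If $b=2$, then $e\le 1$ and $\omega\le 3$ by (3), so $d\ge 1$. Let $b\ge 3$. Keep one heaviest edge from each class of parallel edges. This gives a 2-connected simple graph $B\subseteq H$ of weight at least $\omega/2$. If $b=3$, then $\omega\le 4$ by (3), so $d\ge 18-6e$, as required.

Let $b\ge 4$, and let $C$ be a longest cycle in $B$, so $C$ has length 4 or 5. By 2-connectivity and the choice of $C$, every component of $B-V(C)$ is a single vertex with exactly two neighbors, and these are not consecutive on $C$.

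Suppose that $C$ has length 4. As $H$ contains neither $K_{2,3}$ nor $K_4$, we have $b=4$ and $C$ has at most one chord. By (3), $C$ has weight at most 1. If there is a chord, then all edges of $B$ of positive weight lie on one triangle. So $B$ has weight at most 2.

Suppose that $C$ has length 5. Two chords with four distinct ends would give a $K_{2,3}$, so $C$ has at most two chords. Each chord lies on a 4-cycle, and every other edge of $B$ lies on a 5-cycle. By (3), $B$ again has weight at most 2.

In both cases $\omega\le 4$ and $e\le |E(B)|\le 2b-3$. Hence $d\ge b-3\ge b/4$. $\Box$

\medskip

A block with $b=e=3$ contains exactly two edges of weight 0 at each of its vertices. So every vertex of degree 5 in $H$ lies in some block that is not of this kind. By (4), such blocks contain at most $4\cdot 26=104$ vertices in total. But $H$ has 120 vertices of degree 5. This contradiction proves Theorem~\ref{lower}. \qed

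\section{Monochromatic cycles on other surfaces}

In this section we prove Theorem~\ref{surface}. By repeated subdivision, $\Sigma$ has a simplicial triangulation in which every non-contractible cycle has length at least $\ell$. So it suffices to prove the following lemma. The proof is a form of the classical cup-length argument of Lusternik--Schnirelmann theory.

\begin{lem}
Let $G$ be a simplicial triangulation of a closed connected surface $\Sigma$ other than the sphere. Then every 2-edge-coloring of $G$ has a monochromatic non-contractible cycle.
\end{lem}

\begin{proof}
Since $H^1(\Sigma;\mathbb{Z}_2)\ne 0$, Poincar\'e duality gives classes $\alpha,\beta\in H^1(\Sigma;\mathbb{Z}_2)$ with $\alpha\smile\beta\ne 0$. Suppose that all monochromatic cycles are contractible. A cocycle representing $\alpha$ then sums to zero on every red cycle, so its restriction to the red graph is a coboundary. Hence $\alpha$ is represented by a cocycle $f$ that vanishes on all red edges. Similarly, $\beta$ is represented by a cocycle $g$ that vanishes on all blue edges.

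As $f\smile g\ne 0$, there is a face on whose boundary neither $f$ nor $g$ vanishes identically. By the cocycle condition, each of $f$ and $g$ is non-zero on exactly two edges of this triangle. So the triangle has two blue edges and two red edges, a contradiction. This proves the lemma, and thus Theorem~\ref{surface}.
\end{proof}

\end{document}
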